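\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title[Equations involving modular forms and $j'$]{Solutions of equations involving modular forms and the derivative of the $j$ function}
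\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eterovi\'c and Herrero proved that a subvariety of $\CC^{2n}$ which projects dominantly onto the first $n$ coordinates meets the graph of the modular $j$ function. We extend this to systems, in any number of unknowns, that also involve $j'$ or arbitrary modular forms of level one, and we obtain Zariski dense sets of solutions. Apart from trivial exclusions, the only further hypothesis is a dimension count on the generic fibre. We also treat projections that satisfy no real relation, and we show that every broad system in $j$ and $j'$ becomes solvable after almost every imaginary translation of the unknowns.
\end{abstract}

\maketitle

\section{Introduction}

Existential closedness problems ask for algebraic conditions under which a system of polynomial equations in a transcendental function has complex solutions. For the modular function $j$ on the upper half-plane $\HH$, Eterovi\'c and Herrero \cite[Theorem 1.1]{EH} proved that an irreducible variety $V\subseteq\CC^{2n}$ contains infinitely many points $(z_1,\dots,z_n,j(z_1),\dots,j(z_n))$ whenever it projects dominantly onto the first $n$ coordinates. The problem for $j$ alone has now been settled by Aslanyan \cite{As}: once $j$ is extended to $\HH^{\pm}:=\CC\setminus\RR$, such points are Zariski dense in every broad and free variety.

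Both proofs depend on the invariance of $j$ under $\SL_2(\ZZ)$, and much less is known when derivatives occur. The Existential Closedness with Derivatives conjecture of Aslanyan and Kirby \cite[Conjecture 1.6]{AK} predicts that broad and free subvarieties of $\CC^{4n}$ meet the graph of $(j,j',j'')$; by the examples in \cite{As}, it has to be read on $\HH^\pm$. Aslanyan, Eterovi\'c and Mantova \cite{AEM} proved it for $n=1$. Beyond this, the literature contains results on some equations in $j'$ alone (\cite[\S10]{EH}, \cite{Ga}), a differential analogue \cite{AEK}, and a version in which the graph is blurred by a dense subgroup of $\GL_2(\CC)$ \cite[Theorem 1.8]{AK}. In this paper we address two questions, for arbitrary $n$.
\begin{enumerate}
\item[1.] Does the theorem of Eterovi\'c and Herrero survive when $j'$, or any other modular form, is allowed in the equations alongside $j$?
\item[2.] What can be said about such equations when the projection is not dominant?
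\end{enumerate}

\subsection{Main results}
By a \emph{modular form} we mean a non-zero meromorphic modular form for $\SL_2(\ZZ)$ of non-zero weight, such as $j'$, $E_4$, $E_6$ or $\Delta$. Fix modular forms $f_1,\dots,f_n$ of weights $k_1,\dots,k_n$, extended to $\HH^\pm$ as in \S\ref{ss:forms}, and put
\[
\DD:=\DD_1\times\dots\times\DD_n,\qquad 
\DD_i:=\begin{cases}\HH&\text{if }|k_i|\geq4,\\ \HH^\pm&\text{if }|k_i|=2.\end{cases}
\]
For $\bz=(z_1,\dots,z_n)$ we write $j(\bz)=(j(z_i))_i$, $f(\bz)=(f_i(z_i))_i$ and $f'(\bz)=(f_i'(z_i))_i$. Let $\Sigma_i$ be the finite set of values of $j$ at the zeros and poles of $f_i$ in $\HH$. It is empty for $\Delta$ and equals $\{0,1728\}$ for $j'$.

We use coordinates $(x,y,v)$ on $\CC^{3n}=\CC^n\times\CC^n\times\CC^n$, put $p_i:=(x_i,y_i,v_i)$, and let $\pi$ be the projection onto $x$. A subscript $I\subseteq[n]:=\{1,\dots,n\}$ selects a subtuple. For tuples $a,b$ of functions on an irreducible variety $V\subseteq\CC^{3n}$, we denote by $\td(a/b)$ the transcendence degree of $\CC(a,b)$ over $\CC(b)$. We call $V$ \emph{broad} if $\td(p_I)\geq2|I|$ for every $I$, and \emph{admissible} if no $v_i$ vanishes identically and no $y_i$ is a constant belonging to $\Sigma_i$.

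Our first theorem answers the first question.

\begin{thm}\label{th:1}
Let $V\subseteq\CC^{3n}$ be an admissible irreducible variety such that $\pi(V)$ is Zariski dense in $\CC^n$ and
\begin{equation}\label{eq:fibre}
\td(y_I,v_I/x)\geq|I|\quad\text{for every }I\subseteq[n].
\end{equation}
Then the points of $V$ of the form $(\bz,j(\bz),f(\bz))$ with $\bz\in\DD$ are Zariski dense in $V$. Moreover, the corresponding points $(\bz,j(\bz),f(\bz),f'(\bz))$ are Zariski dense in $V\times\CC^n$, even if $\bz$ is confined to a given neighbourhood of a point of $\RR^n$.
\end{thm}

Condition \eqref{eq:fibre} says that no subsystem of the generic fibre of $\pi$ is overdetermined. Nothing is assumed about the behaviour of $V$ at infinity, and modular relations among the $y_i$ are allowed. Applied to a product $V_0\times\CC^n$ with $f_i=\Delta$, the theorem gives back \cite[Theorem 1.1]{EH}. With $f_i=j'$ it proves the conjecture of Aslanyan and Kirby on $\HH^\pm$ for the varieties $V\times\CC^n$ in question. The lower half-plane cannot be omitted in weight $2$ (Example \ref{ex:weight2}).

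For equations with constant coefficients the dimension count is exactly the right condition.

\begin{cor}\label{cor:iff}
Let $W\subseteq\CC^{2n}$ be an irreducible variety with $\CC^n\times W$ admissible. The following are equivalent.
\begin{enumerate}
\item $\td(y_I,v_I)\geq|I|$ on $W$ for every $I\subseteq[n]$.
\item For every $\lambda\in(\CC^\times)^n$, the points of $W$ of the form $(j(\bz),\lambda_1f_1(z_1),\dots,\lambda_nf_n(z_n))$ with $\bz\in\DD$ are Zariski dense in $W$.
\end{enumerate}
\end{cor}

The other two theorems give partial answers to the second question. In both of them $f_1=\dots=f_n=j'$. Since $\CC(j,j')=\CC(E_4,E_6)$, this case covers equations in all modular forms at once. We say that an irreducible variety $Z\subseteq\CC^n$ has \emph{no real relation} if, for every $I$, the Zariski closure of its projection to $\CC^I$ is either $\CC^I$ or not defined over $\RR$.

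\begin{thm}\label{th:2}
Let $V\subseteq\CC^{3n}$ be an admissible irreducible variety. Assume that the Zariski closure $Z$ of $\pi(V)$ has no constant coordinate and no real relation, and that
\begin{equation}\label{eq:tangent}
\td(x_I)+\td(y_I,v_I/x)\geq2|I|\quad\text{for every }I\subseteq[n].
\end{equation}
Then $V\times\CC^n$ contains a Zariski dense set of points $(\bz,j(\bz),j'(\bz),j''(\bz))$ with $\bz\in(\HH^\pm)^n$.
\end{thm}

For a product $V=Z\times W$, condition \eqref{eq:tangent} is just broadness. Our last theorem applies to all broad varieties, at the cost of an arbitrarily small translation.

\begin{thm}\label{th:3}
Let $V\subseteq\CC^{3n}$ be an admissible, broad, irreducible variety and let $V^\circ\subseteq V$ be non-empty and Zariski open. For every $\bb$ in an open subset of $\RR^n$ of full Lebesgue measure, there is $\bz\in(\HH^\pm)^n$ with
\[(\bz+\iu\bb,\,j(\bz),\,j'(\bz))\in V^\circ.\]
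\end{thm}

In particular, for equations in $j$ and $j'$ the dense subgroup of $\GL_2(\CC)$ used in \cite{AK} can be replaced by the translations by $\iu\QQ$. Broadness cannot be weakened (Example \ref{ex:nonbroad}). The full conjecture with derivatives is not proved here; \S\ref{sec:further} says what is missing.

As in \cite{EH}, we look for solutions $z_i=\gamma_i\tau_i$ close to a real point and conclude with Rouch\'e's theorem. Large automorphy factors and the cusp were exploited in one variable in \cite{AEM}, and limits of transformed systems, with some inputs staying away from the real line, are central to \cite{As}. Two further ideas are needed here. Slicing $V$ by generic forms of weight $12$ produces a place at infinity where all $n$ automorphy factors are large at once. At that place the problem is governed by a Betti map, in the sense of \cite{ACZ}, which may be degenerate. However, each unknown comes with two period lattices, differing by a non-real factor, and we show that one of the resulting $2^n$ Betti maps is always a local diffeomorphism.

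\subsection{Structure of the paper}
The tools we use are collected in \S\ref{sec:background}, and \S\ref{sec:examples} illustrates the hypotheses. In \S\ref{sec:key} we prove Proposition \ref{prop:key}, on systems with holomorphic coefficients, from which the three theorems are deduced in \S\ref{sec:p1}, \S\ref{sec:p2} and \S\ref{sec:p3}. Open problems are discussed in \S\ref{sec:further}.

\section{Background and notation}\label{sec:background}

\subsection{Modular forms}\label{ss:forms}
For $\im z<0$ we set $j(z):=j(-z)$, as in \cite{As}, and $f(z):=(-1)^{k/2}f(-z)$ if $f$ has weight $k$. The extension of $j'$ is then the derivative of the extension of $j$. For $\tau\in\HH$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\ZZ)$ of determinant $\varepsilon$ we have
\begin{equation}\label{eq:transf}
j(\gamma\tau)=j(\tau),\qquad f(\gamma\tau)=\varepsilon^{k/2}(c\tau+d)^kf(\tau).
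\end{equation}
Recall that $\Delta$ has no zeros on $\HH$, and that $\Delta=q+O(q^2)$ and $j=q^{-1}+O(1)$, where $q=\exp(2\pi\iu\tau)$. Since $f_i^{12}/\Delta^{k_i}$ has weight zero,
\begin{equation}\label{eq:R}
f_i^{12}=R_i(j)\,\Delta^{k_i}
\end{equation}
for a rational function $R_i$. Its set of zeros and poles in $\CC$ is $\Sigma_i$.

The following theorem is used only in \S\ref{sec:p2} and \S\ref{sec:p3}. In \S\ref{sec:p3} we need just the algebraic independence of $j,j',j''$, which goes back to Mahler \cite{Ma}.

\begin{thm}[Pila \cite{Pi}]\label{th:pila}
Let $a_1,\dots,a_m$ be non-constant rational functions on an irreducible variety $Z$, taking values in $\HH$ near a smooth point, with no relation $a_k=ga_l$ for $k\neq l$ and $g\in\GL_2^+(\QQ)$. Then the $3m$ germs $j(a_k),j'(a_k),j''(a_k)$ at that point are algebraically independent over $\CC(Z)$.
\end{thm}

\subsection{Differentials and transversals}
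If $K\subseteq F$ are fields of characteristic zero, the transcendence degree over $K$ of a tuple from $F$ is the dimension of the span of its differentials in the $F$-vector space $\Omega_{F/K}$. We combine this with the following theorem.

\begin{thm}[Rado \cite{Ra}]\label{th:rado}
Let $A_1,\dots,A_n$ be finite subsets of a vector space such that $\bigcup_{i\in I}A_i$ spans a space of dimension at least $|I|$ for every $I$. Then there are linearly independent vectors $a_1\in A_1,\dots,a_n\in A_n$.
\end{thm}

If these dimensions are at least $2|I|$, then by listing each $A_i$ twice we can choose two vectors from each $A_i$ so that all $2n$ are independent.

\subsection{Complex analysis}
We use two standard facts (see \cite{Sh}).
\begin{enumerate}
\item[(C1)] A non-zero holomorphic function on a domain in $\CC^n\times\CC^m$ that meets $\RR^n\times\CC^m$ is non-zero at some point of $\RR^n\times\CC^m$.
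\item[(C2)] (Rouch\'e.) Let $G_\nu\to G$ locally uniformly, where $G_\nu,G$ are holomorphic maps from a domain in $\CC^m$ to $\CC^m$. Every isolated zero of $G$ is the limit of zeros of the $G_\nu$, $\nu$ large.
\end{enumerate}
We also need Puiseux expansions with parameters.

\begin{lem}\label{lem:puiseux}
Let $\chi:M\to N\times\CC$ be a dominant morphism of irreducible affine varieties of the same dimension. There is a non-empty smooth Zariski open set $N_0\subseteq N$ with the following property. Every point of $N_0$ has a neighbourhood $O$ for which there are $\eta>0$, an integer $e\geq1$ and a holomorphic map $s:O\times\{0<|\rho|<\eta\}\to M$ with $\chi(s(o,\rho))=(o,\rho^e)$. For every regular function $h$ on $M$, the function $h\circ s$ has at most a pole along $\rho=0$.
\end{lem}
\begin{proof}
There is a non-zero regular function $H$ on $N\times\CC$ such that $\chi$ is finite and \'etale over $\{H\neq0\}$. Write $H=\rho^mH_1$ with $H_1(\cdot,0)\not\equiv0$, and let $N_0$ be the set of smooth points where $H_1(\cdot,0)\neq0$. Over the product of a small ball in $N_0$ and a small punctured disc, $\chi$ is a finite covering. The base has fundamental group $\ZZ$, so the covering acquires a section $s$ after a substitution $\rho\mapsto\rho^e$. Each $h$ is integral over $\CC[N\times\CC][1/H]$, so $h\circ s$ is locally bounded by a power of $1/|\rho|$, and Riemann's extension theorem applies.
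\end{proof}

\section{Some examples}\label{sec:examples}

\begin{ex}
Let $F_1,\dots,F_n$ be polynomials in $(x,y,v)$. Suppose that they have a common zero with $v_i\neq0$ and $y_i\notin\Sigma_i$ for all $i$, at which their Jacobian with respect to one variable from each pair $\{y_i,v_i\}$ is invertible. Then $x$ and the remaining variables are local coordinates on the component $V$ through that zero, so Theorem \ref{th:1} applies to $V$. For instance, the system
\[\Delta(z_1)\Delta(z_2)=z_1,\qquad j(z_1)=j(z_2)+z_2\]
has a Zariski dense set of solutions in $\HH^2$.
\end{ex}

\begin{ex}\label{ex:weight2}
The system $j(z_1)=j(z_2)$, $j'(z_1)=2j'(z_2)$ satisfies the hypotheses of Theorem \ref{th:1}. A solution in $\HH^2$ with $j'(z_2)\neq0$ would give $z_1=\gamma z_2$ with $\gamma\in\SL_2(\ZZ)$ and $(cz_2+d)^2=2$. This forces $c=0$ and $d^2=2$, which is impossible. So Theorem \ref{th:1} fails on $\HH^n$ in weight $2$.
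\end{ex}

\begin{ex}\label{ex:second}
Put $r=j''/(j')^2$. If $z_1=\gamma z_2$ with $\gamma\in\GL_2(\ZZ)$ and $j'(z_2)\neq0$, then differentiating \eqref{eq:transf} gives
$(r(z_1)-r(z_2))^2j'(z_1)j'(z_2)=4\varepsilon c^2$. Hence the system
\[j(z_1)=j(z_2),\qquad (r(z_1)-r(z_2))^2j'(z_1)j'(z_2)=1\]
has no solution in $(\HH^\pm)^2$, although no subsystem is overdetermined. So a dimension count alone, as in Theorem \ref{th:1}, does not suffice once $j''$ occurs in the equations.
\end{ex}

\begin{ex}\label{ex:nonbroad}
Suppose that $V$ is not broad, so that the closure $V_I$ of its projection to some $p_I$ has dimension less than $2|I|$. The pairs $(p_I,\bz_I)\in V_I\times(\HH^\pm)^I$ with $y_i=j(z_i)\notin\Sigma_i$ for $i\in I$ form an analytic space of dimension less than $2|I|$, because $j$ has discrete fibres. Its image under $(x_i-z_i,\,v_i/f_i(z_i))_{i\in I}$ has measure zero. Therefore, after almost every translation of the $x_i$ and rescaling of the $v_i$, the variety $V$ has no point $(\bz,j(\bz),f(\bz))$ with all $f_i(z_i)\neq0$.
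\end{ex}

\section{On systems of equations with holomorphic coefficients}\label{sec:key}

The next proposition plays for modular forms the role that \cite[Proposition 4.1]{EH} plays for automorphic functions. In it, $W\to S$ is a family of systems of equations, and $\psi$ describes how the coefficients depend on the unknowns.

\begin{prop}\label{prop:key}
Let $\varphi:W\to S$ be a dominant morphism of irreducible affine varieties, and let $y_1,\dots,y_n,v_1,\dots,v_n$ be regular functions on $W$. Assume that no $v_i$ is zero, that no $y_i$ is a constant in $\Sigma_i$, and that $(y_I,v_I)$ has transcendence degree at least $|I|$ over $\CC(S)$ for every $I\subseteq[n]$. Let $P$ be a non-zero regular function on $W\times\CC^n$.

Then there is a non-empty Zariski open set $S_0\subseteq S$ with the following property. For every domain $U\subseteq\CC^n$ meeting $\RR^n$ and every holomorphic map $\psi:U\to S$ whose image meets $S_0$, there are $\bz\in U\cap\DD$ and $\bp\in W$ such that
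\[
\varphi(\bp)=\psi(\bz),\qquad y(\bp)=j(\bz),\qquad v(\bp)=f(\bz),\qquad P(\bp,f'(\bz))\neq0 .
\]
\end{prop}

We begin by constructing the matrices that will be needed.

\begin{lem}\label{lem:matrices}
Let $\varepsilon=\pm1$ and $r,c^0,d^0\in\RR$ with $c^0\neq0$. Let $T_\nu,L_\nu$ be positive numbers with $T_\nu/L_\nu\to\infty$, where either $L_\nu=1$ for all $\nu$ or $L_\nu\to\infty$. Then there are integer matrices $\left(\begin{smallmatrix}a_\nu&b_\nu\\c_\nu&d_\nu\end{smallmatrix}\right)$ of determinant $\varepsilon$ with
\[a_\nu/c_\nu\to r,\qquad c_\nu L_\nu/T_\nu\to c^0,\qquad d_\nu/T_\nu\to d^0.\]
\end{lem}
\begin{proof}
Suppose first that $L_\nu=1$, and fix $\delta>0$. Choose $g'\in\GL_2(\ZZ)$ of determinant $\varepsilon$ whose first column $(a',c')$ satisfies $|a'/c'-r|<\delta$. Choose $g''\in\SL_2(\ZZ)$ with bottom row $(c'',d'')$, and $\kappa\in\RR$, such that $\kappa c''=c^0$ and $|\kappa d''-d^0|<\delta$. With $m_\nu=\lfloor\kappa T_\nu/c'\rfloor$ we have
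\[
\frac1{T_\nu}\,g'\begin{pmatrix}1&m_\nu\\0&1\end{pmatrix}g''\longrightarrow\begin{pmatrix}a'/c'\\1\end{pmatrix}\begin{pmatrix}\kappa c''&\kappa d''\end{pmatrix}.
\]
So the three errors can be made less than $\delta$ for all large $\nu$, and a diagonal argument concludes.

If $L_\nu\to\infty$, apply the first case to $T_\nu/L_\nu$. This gives the first two limits. Right multiplication by $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ fixes the first column and adds $mc_\nu$ to $d_\nu$, so we can arrange that $|d_\nu-d^0T_\nu|\leq|c_\nu|=o(T_\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Replacing $W$ by an affine open subset, we may assume that the $v_i$ vanish nowhere, that $y_i$ takes no value in $\Sigma_i$, and that some coefficient of $P$, viewed as a polynomial over $\CC[W]$, vanishes nowhere. Put $g_i:=v_i^{12}/R_i(y_i)$. By \eqref{eq:R}, this function stands for $\Delta(z_i)^{k_i}$.

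\medskip\noindent\emph{Step 1: generic slices.}
Let $F=\CC(W)$ and $K=\CC(S)$, let $t=(t_1,\dots,t_n)$ be indeterminates, and put $\ell_i:=(y_i-t_i)^{k_i}g_i$. In the exterior algebra of $\Omega_{F(t)/K(t)}=\Omega_{F/K}\otimes_FF(t)$ we have
\[
\bigwedge_{i=1}^n\frac{d\ell_i}{\ell_i}=\bigwedge_{i=1}^n\Big(\frac{k_i\,dy_i}{y_i-t_i}+\frac{dg_i}{g_i}\Big).
\]
The right-hand side is a polynomial in the elements $1/(y_i-t_i)$, which are algebraically independent over $F$. As $dy_i,dg_i$ span the same space as $dy_i,dv_i$, Theorem \ref{th:rado} shows that one of its coefficients is non-zero. So $\ell_1,\dots,\ell_n$ are algebraically independent over $K(t)$. Complete them to a transcendence basis of $F(t)$ over $K(t)$ by regular functions $\ell_{n+1},\dots,\ell_m$ on $W$.

Let $M$ be the set of $(\bp,t,\rho)\in W\times\CC^n\times\CC^\times$ with $y_i(\bp)\neq t_i$ for all $i$, let $N=S\times\CC^n\times\CC^m$, and define $\chi(\bp,t,\rho)=((\varphi(\bp),t,\sigma),\rho)$, where
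\[\sigma_i=\rho^{12k_i}\ell_i\quad(i\leq n),\qquad\sigma_i=\ell_i\quad(i>n).\]
Lemma \ref{lem:puiseux} applies to $\chi$. We let $S_0$ be the projection of $N_0$ to $S$.

\medskip\noindent\emph{Step 2: expansions.}
Let $\psi$ be given. Call a polydisc in $U\times\CC^n\times\CC^m$, with coordinates $(\bz,t,\sigma)$, \emph{centred} if the $\bz$-part of its centre is real. By (C1) we have $(\psi(\bz),t,\sigma)\in N_0$ at some point with $\bz$ real. Hence there are a centred polydisc $Q$ and a holomorphic map $\bp:Q\times\{0<|\rho|<\eta\}\to W$ such that
\begin{equation}\label{eq:slice}
\varphi(\bp)=\psi(\bz),\qquad (y_i-t_i)^{k_i}g_i=\sigma_i\,\rho^{-12ek_i}\quad(1\leq i\leq n).
\end{equation}
Here we identify regular functions on $W$ with their pullbacks. These lie in the integral domain $\mathcal A$ of holomorphic functions on $Q\times\{0<|\rho|<\eta\}$ with at most a pole along $\rho=0$.

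We shall, finitely many times and without comment, replace $Q$ by a smaller centred polydisc, decrease $\eta$, and substitute a power of $\rho$ for $\rho$ (which changes $e$). By (C1), these operations turn any given non-zero element of $\mathcal A$ into a power of $\rho$ times a nowhere vanishing holomorphic function on $Q\times\{|\rho|<\eta\}$. So they allow us to invert it or to extract a root of it.

For each $i$ we now lift $y_i$ to a function $\tau_i$ with values in $\HH$ and $j(\tau_i)=y_i$.

Suppose that $y_i$ has a pole along $\rho=0$; we then call $i$ \emph{cuspidal}. Inverting the $q$-expansion of $j$ gives an element $q_i=\rho^{m_i}h_i$ of $\mathcal A$ with $m_i>0$ and $h_i$ nowhere zero. For real $\rho>0$ put
\[
\tau_i:=\frac{m_i\log\rho+\log h_i}{2\pi\iu},\qquad L_i:=\frac{m_i}{2\pi}\log\frac1\rho,\qquad\tau_i^0:=\iu .
\]
The functions $\Delta(\tau_i)$, $f_i(\tau_i)$ and $f_i'(\tau_i)$ are convergent Laurent series in $q_i$, so they belong to $\mathcal A$.

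Suppose that $y_i$ has no pole. If $y_i|_{\rho=0}$ is not the constant $0$ or $1728$, we obtain $\tau_i$ by composing $y_i$ with a local inverse of $j$. Otherwise $y_i|_{\rho=0}=j(\tau_*)$ for an elliptic point $\tau_*$. Then $j-j(\tau_*)$ is the square or cube of a local coordinate at $\tau_*$, and we obtain $\tau_i$ by extracting the corresponding root of $y_i-j(\tau_*)$. In both cases $\tau_i$ is holomorphic across $\rho=0$, and we put $L_i:=1$ and $\tau_i^0:=\tau_i|_{\rho=0}$. Again $\Delta(\tau_i),f_i(\tau_i),f_i'(\tau_i)\in\mathcal A$, because $\tau_i$ avoids the poles of $f_i$ for $\rho\neq0$.

Thus, for every $i$, the function $\tau_i/L_i$ tends locally uniformly to the holomorphic function $\tau_i^0:Q\to\HH$ as $\rho\to0^+$. Moreover $f_i(\tau_i)\neq0$, since $y_i$ avoids $\Sigma_i$. Choose $w_i\in\mathcal A$ with
\begin{equation}\label{eq:w}
v_i=w_i^{k_i}f_i(\tau_i),
\end{equation}
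and write $w_i=\rho^{-e_i}(\omega_i+O(\rho))$ with $\omega_i$ nowhere zero on $Q$. By \eqref{eq:R} and \eqref{eq:slice},
\begin{equation}\label{eq:main}
\big((y_i-t_i)\,\Delta(\tau_i)\,w_i^{12}\big)^{k_i}=\sigma_i\,\rho^{-12ek_i}.
\end{equation}
The factor $(y_i-t_i)\Delta(\tau_i)$ has no pole along $\rho=0$; in the cuspidal case it tends to $1$. Hence
\[e_i\geq e>0\quad\text{for every }i.\]
Comparing leading terms in \eqref{eq:main}, we see that each $i$ satisfies one of the following identities on $Q$:
\begin{enumerate}
\item[(a)] $\sigma_i=\omega_i^{12k_i}$, if $i$ is cuspidal;
\item[(b)] $\sigma_i=\big((j(\tau_i^0)-t_i)\Delta(\tau_i^0)\omega_i^{12}\big)^{k_i}$, if $i$ is not cuspidal and $j(\tau_i^0)\not\equiv t_i$;
\item[(c)] $t_i=j(\tau_i^0)$, in the remaining case.
\end{enumerate}
Put $\xi_i:=\sigma_i$ in cases (a) and (b), and $\xi_i:=t_i$ in case (c).

\medskip\noindent\emph{Step 3: two sheets for each unknown.}
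By a \emph{sheet} for $i$ we mean one of the two pairs
\[
(\zeta_i,\varepsilon_i)=(1,1)\qquad\text{or}\qquad(\zeta_i,\varepsilon_i)=\begin{cases}(\exp(2\pi\iu/k_i),1)&\text{if }|k_i|\geq4,\\(\iu,-1)&\text{if }|k_i|=2.\end{cases}
\]
Both satisfy $\zeta_i^{k_i}=\varepsilon_i^{k_i/2}$, and they give different values of $\zeta_i^2$. Suppose that $\gamma_i\in\GL_2(\ZZ)$ has determinant $\varepsilon_i$ and bottom row $(c_i,d_i)$, and that at some point
\begin{equation}\label{eq:goal}
z_i=\gamma_i\tau_i,\qquad w_i=\zeta_i(c_i\tau_i+d_i).
\end{equation}
Then $z_i\in\DD_i$, and \eqref{eq:transf} and \eqref{eq:w} give $j(z_i)=y_i$ and $f_i(z_i)=v_i$. Differentiating \eqref{eq:transf} also gives $f_i'(z_i)=\alpha_i+\beta_ic_i$, where
\[
\alpha_i:=\varepsilon_i\zeta_i^{-2}w_i^{k_i+2}f_i'(\tau_i),\qquad\beta_i:=\varepsilon_i\zeta_i^{-1}k_iw_i^{k_i+1}f_i(\tau_i)
\]
are elements of $\mathcal A$ with $\beta_i\neq0$. It therefore suffices to solve \eqref{eq:goal} for all $i$, on some choice of sheets, subject to $P(\bp,(\alpha_i+\beta_ic_i)_i)\neq0$.

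For each of the $2^n$ choices of sheets, $P(\bp,(\alpha_i+\beta_iC_i)_i)$ is a non-zero polynomial in $C_1,\dots,C_n$ over $\mathcal A$. We may assume that each of its non-zero coefficients is a power of $\rho$ times a nowhere vanishing function. After the substitution $C_i=\rho^{-e_i}L_i^{-1}s_i$, each non-zero coefficient has the exact order of a power of $\rho$ times a power of $\log(1/\rho)$. If $\Lambda(\rho)$ is the largest of these orders, then
\begin{equation}\label{eq:P0}
\Lambda(\rho)^{-1}P\big(\bp,(\alpha_i+\beta_i\rho^{-e_i}L_i^{-1}s_i)_i\big)\longrightarrow P^0\qquad(\rho\to0^+)
\end{equation}
locally uniformly on $Q\times\CC^n$. Here $P^0$ is a polynomial in $s$ with holomorphic coefficients, one of which vanishes nowhere on $Q$.

We shrink $Q$ no further. Fix all the coordinates of $(t,\sigma)$ other than $\xi_1,\dots,\xi_n$ at their values at the centre of $Q$. Our functions now depend on $\rho$ and on $(\bz,\xi)$, which ranges over a polydisc with centre $(\br,\xi^*)$, where $\br\in\RR^n$.

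\medskip\noindent\emph{Step 4: choice of the sheets.}
In this step $\bz=\br$, and differentials are taken with respect to $\xi$ at $\xi^*$. For either sheet there are unique real numbers $c_i^*,d_i^*$ with $\omega_i=\zeta_i(c_i^*\tau_i^0+d_i^*)$ at $\xi^*$, and
\[
\zeta_ic_i^*=\frac{\omega_i-\zeta_i^2\,\overline{\omega_i}}{2\iu\im\tau_i^0}.
\]
This number is different for the two sheets. Hence the two covectors
\[\theta_i:=d\omega_i-\zeta_ic_i^*\,d\tau_i^0\]
span a space containing $d\omega_i$ and $d\tau_i^0$. By (a), (b) and (c), this space contains $d\xi_i$; note that $t_i$ is constant in case (b). Since $d\xi_1\wedge\dots\wedge d\xi_n\neq0$, multilinearity gives a choice of sheets for which $\theta_1\wedge\dots\wedge\theta_n\neq0$. We fix such a choice.

The holomorphic map
\[
\Xi(\xi,s):=\big(s,\ (\zeta_i^{-1}\omega_i(\br,\xi)-s_i\tau_i^0(\br,\xi))_i\big)\in\CC^{2n}
\]
is then biholomorphic from a neighbourhood of $(\xi^*,c^*)$ onto a ball around the real point $(c^*,d^*)$. Apply (C1) to the function $(s_1\cdots s_nP^0)\circ\Xi^{-1}$. We obtain $\xi^0$ and $(c^0,d^0)\in\RR^{2n}$ such that
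\begin{equation}\label{eq:base}
\Xi(\xi^0,c^0)=(c^0,d^0),\qquad c_1^0\cdots c_n^0\neq0,\qquad P^0(\br,\xi^0,c^0)\neq0,
\end{equation}
and such that $\Xi$ has invertible differential at $(\xi^0,c^0)$.

\medskip\noindent\emph{Step 5: passing to integer matrices.}
Let $\rho_\nu\to0^+$. For each $i$, apply Lemma \ref{lem:matrices} to $\varepsilon_i,r_i,c_i^0,d_i^0$, with $T_\nu=\rho_\nu^{-e_i}$ and $L_\nu=L_i(\rho_\nu)$. This is possible because $e_i>0$. Denote the resulting matrices by $\gamma_{i,\nu}$. At $\rho=\rho_\nu$ we have, locally uniformly in $(\bz,\xi)$,
\[
\rho_\nu^{e_i}(c_{i,\nu}\tau_i+d_{i,\nu})\to c_i^0\tau_i^0+d_i^0\neq0,\qquad
\gamma_{i,\nu}\tau_i=\frac{a_{i,\nu}}{c_{i,\nu}}-\frac{\varepsilon_i}{c_{i,\nu}(c_{i,\nu}\tau_i+d_{i,\nu})}\to r_i .
\]
Therefore the holomorphic maps
\[
G_\nu(\bz,\xi):=\Big(z_i-\gamma_{i,\nu}\tau_i,\ \ \rho_\nu^{e_i}\big(\zeta_i^{-1}w_i-c_{i,\nu}\tau_i-d_{i,\nu}\big)\Big)_{i=1}^n
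\]
converge locally uniformly to
\[
G(\bz,\xi):=\big(z_i-r_i,\ \ \zeta_i^{-1}\omega_i-c_i^0\tau_i^0-d_i^0\big)_{i=1}^n .
\]
By Step 4, $G$ vanishes at $(\br,\xi^0)$ and has invertible differential there. By (C2), for large $\nu$ the map $G_\nu$ has a zero, and these zeros tend to $(\br,\xi^0)$. They are solutions of \eqref{eq:goal}. Finally $\rho_\nu^{e_i}L_i(\rho_\nu)c_{i,\nu}\to c_i^0$, so \eqref{eq:P0} and \eqref{eq:base} show that $P(\bp,f'(\bz))\neq0$ at these solutions when $\nu$ is large.
\end{proof}

\begin{remark}
Let $H_1,\dots,H_n$ be non-zero holomorphic functions on a domain $U$ meeting $\RR^n$. Take $\psi=(H_1,\dots,H_n)$, let $S$ be the Zariski closure of $\psi(U)$ with coordinates $v$, and let $W=S\times\CC^n$ with further coordinates $y$. The proposition then solves the system $f_i(z_i)=H_i(z_1,\dots,z_n)$, $1\leq i\leq n$. For $n=1$ and $f_1=j'$ this equation was treated in \cite[\S10]{EH}.
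\end{remark}

\section{Proof of Theorem \ref{th:1}}\label{sec:p1}

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $P$ be a non-zero regular function on $V\times\CC^n$ and let $U$ be a ball with real centre. Apply Proposition \ref{prop:key} with $W=V$, $S=\CC^n$, $\varphi=\pi$, and $\psi$ the inclusion of $U$, whose image is Zariski dense. We get $\bz\in U\cap\DD$ with $(\bz,j(\bz),f(\bz))\in V$ and $P(\bz,j(\bz),f(\bz),f'(\bz))\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If (1) holds, apply Theorem \ref{th:1} to $\CC^n\times W$ and the forms $\lambda_if_i$. Suppose that (1) fails for $I$. As in Example \ref{ex:nonbroad}, the tuples $(v_i/f_i(z_i))_{i\in I}$ with $(y,v)\in W$ and $y_i=j(z_i)\notin\Sigma_i$ lie in the holomorphic image of an analytic space of dimension less than $|I|$. So for almost every $\lambda$, all the points described in (2) lie in the proper closed subset $\{v_1\cdots v_n=0\}$ of $W$.
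\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:p2}

We let a maximal independent set of the unknowns approach the real line. The others stay away from it and are absorbed into the coefficients.

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $F=\CC(V)$. In $\Omega_{F/\CC}\oplus\Omega_{F/\CC(x)}$ consider the sets
\[A_i=\{(dx_i,0),(0,dy_i),(0,dv_i)\}.\]
By \eqref{eq:tangent} and Theorem \ref{th:rado} we can choose two vectors from each $A_i$, all of them independent. Enlarge the set of indices $i$ for which $(dx_i,0)$ was chosen to a set $B$ such that $x_B$ is a transcendence basis of $\CC(Z)$, and put $E=[n]\setminus B$. Both $(0,dy_i)$ and $(0,dv_i)$ were chosen if $i\in E$, and at least one of them if $i\in B$. So $(y_E,v_E)$ is algebraically independent over $\CC(x)$, and
\begin{equation}\label{eq:rel}
\td(y_I,v_I/x,y_E,v_E)\geq|I|\quad\text{for every }I\subseteq B.
\end{equation}
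Put $W=V\times\CC^E$, with coordinates $u_E$ on the second factor, and $S=Z\times(\CC^E)^3$. The map $\varphi=(x,y_E,v_E,u_E):W\to S$ is dominant. By \eqref{eq:rel}, Proposition \ref{prop:key} applies to the unknowns indexed by $B$, and to any non-zero regular function on $W\times\CC^B=V\times\CC^n$. It remains to construct $\psi$.

The projection $Z\to\CC^B$ is generically finite and dominant, so it has a holomorphic section over some ball $U$ with real centre. The image of this section is Zariski dense in $Z$. Let $z_k$, for $k\in E$, be its remaining components. If $z_k$ were real on all of $U\cap\RR^B$, then by (C1) the projection of $Z$ to $\CC^{B\cup\{k\}}$ would have as its closure a hypersurface with a Zariski dense set of real points. This is excluded, since $Z$ has no real relation. Each $\im z_k$ is real analytic on $U\cap\RR^B$, so after passing to a smaller ball with real centre we may assume that each $z_k$ takes values in one half-plane.

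Choose signs so that the functions $\pm z_k$ take values in $\HH$. They are non-constant, and no two of them are related by $\GL_2^+(\QQ)$, since that would be a real relation on $Z$. By Theorem \ref{th:pila}, the map
\[\psi(\bz_B):=\big(\bz,\ j(\bz_E),\ j'(\bz_E),\ j''(\bz_E)\big)\]
has Zariski dense image in $S$. So its image meets $S_0$, and the proposition provides the required solution.
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sec:p3}

We first reduce to the case $\dim V=2n$. By Theorem \ref{th:rado} we can choose two coordinates from each $p_i$ so that all $2n$ are algebraically independent. Complete them by further coordinates to a transcendence basis of $\CC(V)$. Take a smooth point of $V^\circ$ at which this basis is a system of local coordinates and at which $v_i\neq0$ and $y_i\notin\{0,1728\}$ for all $i$. Fix the further coordinates at their values at this point, and take the irreducible component through it of the resulting subvariety of $V$. This component is admissible and broad, has dimension $2n$, and meets $V^\circ$. So from now on $\dim V=2n$. Put $F=\CC(V)$.

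\subsection{A chain of subsystems}
Call $B\subseteq[n]$ \emph{good} if $x_B$ is algebraically independent and
\[\delta_B(J):=\td(p_J/x_B)-2|J|+|J\cap B|\geq0\quad\text{for every }J\subseteq[n].\]
The empty set is good because $V$ is broad. Fix a maximal good set $B$, and call $J$ \emph{tight} if $\delta_B(J)=0$. The sets $\emptyset$ and $[n]$ are tight.

\begin{lem}\label{lem:chain}
Let $J\subsetneq J'$ be tight sets with no tight set strictly between them. Then one of the following holds.
\begin{enumerate}
\item $J'\setminus J\subseteq B$, and $\td(y_I,v_I/x_B,p_J)\geq|I|$ for every $I\subseteq J'\setminus J$.
\item $J'=J\cup\{l\}$ with $l\notin B$. Over $\CC(x_B,p_J)$, the function $x_l$ is algebraic and $y_l,v_l$ are algebraically independent.
\end{enumerate}
\end{lem}
\begin{proof}
For $T\subseteq[n]$ let $\Omega_T\subseteq\Omega_{F/\CC(x_B)}$ be the span of the differentials of $p_T$. We have $\Omega_{T\cup T'}=\Omega_T+\Omega_{T'}$ and $\Omega_{T\cap T'}\subseteq\Omega_T\cap\Omega_{T'}$, so $\delta_B$ is submodular. It is also non-negative. Hence, if $T$ and $T'$ are tight, then so are $T\cup T'$ and $T\cap T'$, and $\Omega_{T\cap T'}=\Omega_T\cap\Omega_{T'}$.

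If $J'\setminus J\subseteq B$, the inequality in (1) says that $\delta_B(J\cup I)\geq0$. Suppose then that there is $l\in J'\setminus J$ with $l\notin B$. We claim that $dx_l\in\Omega_T$ for some tight $T$ with $l\notin T$. If $x_l$ is algebraic over $\CC(x_B)$, take $T=\emptyset$. Otherwise, by maximality of $B$, there is $T$ with
\[0>\delta_{B\cup\{l\}}(T)=\delta_B(T)+\td(x_l/x_B,p_T)+|T\cap\{l\}|-1.\]
The three non-negative terms must vanish, which proves the claim.

Now $dx_l\in\Omega_T\cap\Omega_{J'}=\Omega_{T\cap J'}$. The tight set $J\cup(T\cap J')$ lies between $J$ and $J'\setminus\{l\}$, so it equals $J$. Hence $dx_l\in\Omega_J$, that is, $x_l$ is algebraic over $\CC(x_B,p_J)$. It follows that
\[0\leq\delta_B(J\cup\{l\})=\td(y_l,v_l/x_B,p_J)-2\leq0.\]
So $y_l,v_l$ are independent over $\CC(x_B,p_J)$, and $J\cup\{l\}$ is tight and therefore equals $J'$.
\end{proof}

\subsection{Transversality}
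The next lemma will let us deform solutions. It rests on the fact that $dy-v\,dx$ is a contact form.

\begin{lem}\label{lem:contact}
Let $K\subseteq F$ be a subfield and $J\subseteq[n]$. Assume that $p_I$ has transcendence degree at least $2|I|$ over $K$ for every $I\subseteq J$. Then
\[\bigwedge_{i\in J}(dy_i-v_i\,dx_i)\wedge(dv_i-u_i\,dx_i)\]
is a non-zero polynomial in the indeterminates $u_i$, with coefficients in the exterior algebra of $\Omega_{F/K}$.
\end{lem}
\begin{proof}
Let $\vartheta_i=dy_i-v_i\,dx_i$, let $\Theta$ be the span of the $\vartheta_i$ for $i\in J$, and let $\Omega_I\subseteq\Omega_{F/K}$ now be the span of the differentials of $p_I$. It suffices to prove that
\begin{equation}\label{eq:contact}
\dim(\Theta+\Omega_I)\geq|J|+|I|\quad\text{for every }I\subseteq J.
\end{equation}
Indeed, the case $I=\emptyset$ shows that the $\vartheta_i$ are independent, and Theorem \ref{th:rado}, applied to the sets $\{dx_i,dv_i\}$ modulo $\Theta$, then gives a non-zero coefficient.

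Suppose that $I$ is maximal among the sets violating \eqref{eq:contact}. As $\dim\Omega_I\geq2|I|$, the $\vartheta_k$ with $k\in J\setminus I$ are dependent modulo $\Omega_I$. So $\sum_{k\in A}\mu_k\vartheta_k\in\Omega_I$ for some non-empty $A\subseteq J\setminus I$ and non-zero $\mu_k\in F$. Taking the exterior derivative, we find
\[\sum_{k\in A}\mu_k\,dx_k\wedge dv_k=0\quad\text{in }\textstyle\bigwedge^2\big(\Omega_{F/K}/(\Theta+\Omega_I)\big).\]
Let $Y$ be the span of the $dx_k,dv_k$, $k\in A$, in this quotient. Evaluation on these vectors embeds the dual of $Y$ in $F^{2|A|}$, and the last identity says that the image is isotropic for a symplectic form. So $\dim Y\leq|A|$. Then $I\cup A$ also violates \eqref{eq:contact}, a contradiction.
\end{proof}

For a tight set $J$, let $X_J$ be the Zariski closure of the projection of $V$ to the coordinates $(x_{B\setminus J},p_J)$. It has dimension $|B\setminus J|+2|J|$, hence codimension $|J|$. Put $S_J=X_J\times\CC^J$, with coordinates $u_J$ on the second factor. For $I\subseteq J$ we have
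\[\td(p_I/x_{B\setminus J})\geq|I\cap B|+\td(p_I/x_B)\geq2|I|.\]
By Lemma \ref{lem:contact} with $K=\CC(x_{B\setminus J})$, the following Zariski open set $S_J^*\subseteq S_J$ is non-empty: it consists of the points at which $X_J$ is smooth and the forms
\begin{equation}\label{eq:forms}
dx_i\quad(i\in B\setminus J),\qquad dy_i-v_i\,dx_i,\quad dv_i-u_i\,dx_i\quad(i\in J)
\end{equation}
are a basis of the cotangent space of $X_J$.

Given $\bb\in\RR^J$, call a point of $S_J^*$ a \emph{$\bb$-solution} if $x_{B\setminus J}$ is real and there is $\bz_J\in(\HH^\pm)^J$ with
\begin{equation}\label{eq:bsol}
(x_i,y_i,v_i,u_i)=\big(z_i+\iu b_i,\,j(z_i),\,j'(z_i),\,j''(z_i)\big)\quad\text{for }i\in J.
\end{equation}
At such a point, the common kernel of the forms \eqref{eq:forms} in the ambient space of $X_J$ is the tangent space of the $|J|$-dimensional manifold parametrized by $\bz_J$, with $x_{B\setminus J}$ and $\bb$ fixed. So this manifold meets $X_J$ transversally. By the implicit function theorem, the point moves in a holomorphic family of points of $S_J^*$ satisfying \eqref{eq:bsol}, parametrized by all nearby complex values of $(x_{B\setminus J},\bb)$.

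\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Note that $S_{[n]}=V\times\CC^n$. By transversality, the set of $\bb\in\RR^n$ for which $V^\circ\times\CC^n$ contains a $\bb$-solution is open. By Fubini's theorem, it is enough to show that its slice over each value of $\bb_B$ has full measure. Translating $V$ does not change the good or the tight sets, so we may assume that $\bb_B=0$.

For $J$ tight and $O\subseteq S_J$ non-empty and Zariski open, let $\mathcal G(O)$ be the set of $\bb\in\RR^{J\setminus B}$, extended by zero to $J$, for which $O$ contains a $\bb$-solution. This set is open. We prove that it has full measure, by induction along a maximal chain of tight sets. The case $J=[n]$ is the theorem. For $J=\emptyset$ the assertion is that $\RR^B$ is Zariski dense in $\CC^B$.

Let $J\subsetneq J'$ be consecutive in the chain and let $O\subseteq S_{J'}$ be given. Choose a non-zero regular function $P$ on $S_{J'}$ that vanishes outside $O\cap S_{J'}^*$.

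In case (1) of Lemma \ref{lem:chain}, put $A=J'\setminus J$ and $W=X_{J'}\times\CC^J$, so that $S_{J'}=W\times\CC^A$. Proposition \ref{prop:key} applies to the projection $W\to S_J$, the unknowns indexed by $A$ and the function $P$. It yields an open set $S_0\subseteq S_J$. Let $\bb\in\mathcal G(S_0)$ and take a $\bb$-solution in $S_0$. Let its coordinates $x_A$, which are real, vary in a small complex ball $U$, while $\bb$ and $x_{B\setminus J'}$ stay fixed. This gives a holomorphic map $\psi:U\to S_J$ whose values satisfy \eqref{eq:bsol}, with $x_A(\psi(\bz_A))=\bz_A$, and whose image meets $S_0$. The proposition now gives a $\bb$-solution in $O$. Hence $\mathcal G(O)\supseteq\mathcal G(S_0)$, and the latter has full measure by induction.

In case (2) we have $S_{J'}=S'\times\CC^3$, where the last factor has coordinates $(y_l,v_l,u_l)$ and the map $S'\to S_J$ that forgets $x_l$ is dominant. The points $s\in S'$ for which the polynomial $P(s,\cdot)$ is non-zero form a non-empty Zariski open set. Its image contains a non-empty Zariski open set $S_0\subseteq S_J$. Let $\bb\in\mathcal G(S_0)$, and lift a $\bb$-solution in $S_0$ to such a point $s$. Since $j,j',j''$ are algebraically independent on each half-plane, the function $P(s,j(z),j'(z),j''(z))$ has only countably many zeros in $\HH^\pm$. So, for all but countably many $b_l\in\RR$, the number $z_l:=x_l(s)-\iu b_l$ is neither real nor one of these zeros, and then $(\bb,b_l)\in\mathcal G(O)$. By induction and Fubini's theorem, $\mathcal G(O)$ has full measure.
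\end{proof}

\section{Further directions}\label{sec:further}

The statement one would most like to have is the full conjecture of Aslanyan and Kirby on $\HH^\pm$. Our results fall short of it in two ways.

First, we cannot take $\bb=0$ in Theorem \ref{th:3} for all free varieties. The translation is used only in case (2) of Lemma \ref{lem:chain}, where an unknown is determined by the earlier ones and might, for instance, be real. For $j$ alone, Aslanyan \cite{As} handles real relations by means of Ratner's theorems. With $j'$ there is an additional constraint. Since $|\im\gamma\tau|=\im\tau/|c\tau+d|^2$, a real relation among the unknowns ties together the sizes of their automorphy factors, and Step 2 of the proof of Proposition \ref{prop:key} does not let us prescribe these sizes.

Second, $j''$ occurs in our density statements but not in our equations. Allowing it brings in the quantity $c/(c\tau+d)$, which lies on a circle determined by $\tau$. This leaves one real condition for each unknown in the limiting system. Example \ref{ex:second} shows that any treatment of this case must use freeness, whereas we never had to exclude modular relations.

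Finally, the variety in Example \ref{ex:weight2} satisfies a modular relation. We do not know whether Theorem \ref{th:1} holds on $\HH^n$ in weight $2$ for varieties that satisfy none.

\end{document}
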